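\documentclass{article}
\usepackage{amsmath,amssymb,cmll}
\newcommand{\ret}{\trianglelefteq}
\newcommand{\lo}{\multimap}
\newcommand{\To}{\Rightarrow}
\newcommand{\stm}[2]{\par\medskip\noindent\textsc{#1.}\quad\emph{#2}\par\smallskip}
\newcommand{\pf}{\noindent\textsc{Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\begin{document}

\title{Retractions in Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A formula $A$ is a retract of $B$ when some proof of $B$ from $A$, followed by some proof of $A$ from $B$, is equal to the identity. The problem of characterizing this relation in linear logic has been open even for the multiplicative fragment. It is shown here that in the multiplicative-exponential fragment, where provability is decidable, the relation is undecidable. This holds already for formulae built with linear and intuitionistic implication. Without exponentials and units, the exact complexity is found: the relation is NP-complete in the multiplicative and in the additive fragment, and NEXPTIME-complete in the multiplicative-additive fragment. It is also shown that multiplicative retractions, unlike multiplicative isomorphisms, have no finite axiomatization, and not even one in finitely many variables. The arguments combine normal forms of proofs with the interpretation of proofs as relations.
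\end{abstract}

\section{Introduction}

Bruce and Longo asked in \cite{BL} when two types of the lambda calculus are isomorphic, and when one is a retract of the other, by means of definable maps. Both questions make sense in any logic with a notion of equality of proofs. We say that $A$ is a \emph{retract} of $B$, and write $A\ret B$, when there are proofs $f:A\vdash B$ and $g:B\vdash A$ such that $g\circ f=1_A$. Data of type $A$ may then be stored as data of type $B$ and recovered without loss.

In linear logic \cite{Gir} the first question has a satisfactory answer for large fragments. The isomorphisms of the multiplicative fragment MLL are generated by associativity, commutativity and the unit laws \cite{BDC}. For the multiplicative-additive fragment MALL finitely many further equations suffice \cite{DGL}. Retractions are more elusive. The standard example, which is due to Beffara, is $p\ret p\otimes(p\lo p)$. If we join the occurrences of $p$ that come from the same axiom, the two proofs make a zigzag:
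\begin{center}
\begin{picture}(100,80)
\put(20,70){\makebox(0,0){$p$}}
\put(20,40){\makebox(0,0){$p$}}
\put(32,40){\makebox(0,0){$\otimes$}}
\put(43,40){\makebox(0,0){$($}}
\put(50,40){\makebox(0,0){$p$}}
\put(65,40){\makebox(0,0){$\lo$}}
\put(80,40){\makebox(0,0){$p$}}
\put(87,40){\makebox(0,0){$)$}}
\put(80,10){\makebox(0,0){$p$}}
\put(20,64){\line(0,-1){18}}
\put(65,46){\oval(30,16)[t]}
\put(35,34){\oval(30,16)[b]}
\put(80,34){\line(0,-1){18}}
\end{picture}
\end{center}
Di Guardia and Laurent raise the general problem in \cite{DGL}. They note that no characterization is known even for MLL, and that MALL looks harder still. The formulae of MLL that have a letter as a retract are described in \cite{DG}.

We shall see that no answer like the one for isomorphisms can be given. In MLL no finite set of retractions generates all the others (Section 3). In the multiplicative-exponential fragment MELL no decidable characterization of any kind exists (Section 6), and this is our main result. For the fragments without exponentials, including the purely additive fragment ALL, we determine the complexity (Section 4). The last column of the following table is what we prove. Units are left out throughout.
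\begin{center}
\begin{tabular}{lll}
 & $A\vdash B$ is provable & $A\ret B$\\ \hline
ALL & in P & NP-complete\\
MLL & NP-complete \cite{Kan} & NP-complete\\
MALL & PSPACE-complete \cite{LMSS} & NEXPTIME-complete\\
MELL & decidable \cite{BLS} & undecidable
\end{tabular}
\end{center}

The lower bounds previously available come from provability (cf.\ \cite{DG}). For example, $A\ret A\with B$ iff $A\vdash B$ is provable, so that by \cite{LMSS} retraction is PSPACE-hard in MALL and undecidable in full linear logic. This cannot yield undecidability for MELL, since Bizi\`ere, Leroux and Sutre have recently shown that provability is decidable there \cite{BLS}. In our reductions for ALL, MALL and MELL the difficulty is carried by the equation $g\circ f=1_A$. We refute this equation by passing to a category of relations.

Retractions have been studied much more in the simply typed lambda calculus \cite{LPS,Pad,RU}. There affine retraction is NP-complete \cite{Sch}, and a proof system and a decision procedure for the general case are presented in \cite{Sti}. We make no use of these results. The combinatorial problem of Section 5 is a variant of those behind the undecidability of lambda definability \cite{Loa}, of inhabitation of intersection types \cite{Urz} and of $\beta$-matching \cite{Dud}. The idea of running one term once for every cell of a tape comes from these works. Those problems are posed with a fixed test to which the unknown term is submitted. In a retraction both proofs are unknown, and the work of Section 6 is to make the formulae alone impose the test.

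\section{Proofs and Relations}

Formulae are built from \emph{literals}, i.e.\ letters $p$ and their negations $p^\perp$. The connectives are $\otimes$ and $\parr$ in MLL, $\with$ and $\oplus$ in ALL, all four in MALL, and $\otimes$, $\parr$, $!$ and $?$ in MELL. Negation is extended to all formulae by De Morgan's laws. We write $A\lo B$ for $A^\perp\parr B$ and $A\To B$ for ${!A}\lo B$. Both implications associate to the right. A sequent $A_1,\ldots,A_n\vdash B$ stands for $\vdash A_1^\perp,\ldots,A_n^\perp,B$.

Proofs are those of the sequent calculus of \cite{Gir}, and composition is cut. Equality of proofs is the usual one of categorical proof theory (see \cite{Mel}). It is generated by cut elimination, expansion of axioms, permutation of rules, and the equations which make weakening and contraction a commutative comonoid compatible with promotion. Every proof is equal to a \emph{normal} one, i.e.\ a cut-free proof with atomic axioms.

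A provable two-sided sequent built from letters with $\otimes$, $\lo$, $\with$, $\oplus$ and $!$ has exactly one formula on the right, as an induction on normal proofs shows (cf.\ \cite{Sche}). So normal proofs of such sequents are intuitionistic. We use this tacitly in Sections 4 and 6.

The relational model assigns to every formula $A$ a nonempty set $|A|$. For literals we take a singleton, for $\otimes$ and $\parr$ cartesian product, for $\with$ and $\oplus$ disjoint union, and for $!$ and $?$ the set of finite multisets. A proof $f:A\vdash B$ is interpreted by a relation $R(f)\subseteq|A|\times|B|$. It is standard that $R$ is a functor: it respects equality of proofs, identities and composition.

Without exponentials a finer interpretation is available. The \emph{branching} rules are $\with$ on the right and $\oplus$ on the left. A \emph{slice} of a normal proof is obtained by keeping just one premise of each branching rule. A \emph{resolution} of a formula keeps just one argument of each additive connective, so that the resolutions of $A$ are the elements of $|A|$. A slice determines a resolution of the end sequent, and when its additive rules are erased it becomes an MLL proof of the resolved sequent. The relation $R(f)$ consists of the resolutions determined by the slices of $f$. The axioms of a slice pair off the occurrences of literals in the resolved sequent. These pairs are \emph{links}, and they make the \emph{linking} of the slice. We rely on the following result of \cite{HvG} and \cite{vGH} (see also \cite{DGL}).

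\stm{Coherence}{Two normal proofs of a sequent of {\rm MALL} are equal iff they have the same set of linkings. The linkings of $g\circ f$ are obtained by taking a linking of $f$ and a linking of $g$ that resolve the cut formula in the same way, and following the alternating paths of links. No closed path arises in this process.}

In MLL a proof has a single linking. In ALL a linking is a single link, so that a proof amounts to a relation between occurrences. For that case, Coherence is the theorem of Do\v sen and Petri\'c \cite{DP} on categories with binary products and sums.

\section{Axiomatizability}

In this section we work in MLL. The \emph{length} of a formula is the number of its occurrences of literals. Two occurrences \emph{meet} at the main connective of the least subformula that contains both.

Let normal proofs $f$ and $g$ witness $C\ret D$. By Coherence, each occurrence $u$ in $C$ has a \emph{path} $u_0,\ldots,u_{2k}$ of occurrences in $D$ (cf.\ \cite{DG}). Here $f$ links $u$ with $u_0$ and $u_{2i-1}$ with $u_{2i}$, while $g$ links $u_{2i}$ with $u_{2i+1}$ and $u_{2k}$ with $u$. The members with even index are occurrences of the same literal as $u$, and the others are occurrences of its negation. The paths partition the occurrences of $D$.

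\stm{Lemma 3.1}{If the first members of the paths of $u$ and $v$ meet at $\otimes$, then $u$ and $v$ meet at $\otimes$. If $u$ and $v$ meet at $\otimes$, then so do the last members of their paths.}

\pf Suppose that $u_0$ and $v_0$ meet at $\otimes$ in $D$, while $u$ and $v$ meet at $\parr$ in $C$, and hence at $\otimes$ in $C^\perp$. In the proof $f$ of $\vdash C^\perp,D$, each of the two rules that introduce these tensors has the axiom of $u$ above one premise and the axiom of $v$ above the other. But two leaves of a tree are separated at only one node. For the second assertion we argue in the same way with the proof $g$ of $\vdash D^\perp,C$. \qed

For $n\geq 3$ let $A_n$ be $p_1\otimes\ldots\otimes p_n$, and consider the word
\[
p_1\;\;p_2\,p_1^\perp\;\;p_3\,p_2^\perp\;\ldots\;p_n\,p_{n-1}^\perp\;\;p_n^\perp\;\;p_1\,p_2\ldots p_n.
\]
Put $\otimes$ after each unnegated letter except the last, put $\parr$ after each negated letter, and associate to the right. This gives a formula $B_n$. For example,
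\[
B_3=p_1\otimes(p_2\otimes(p_1\lo(p_3\otimes(p_2\lo p_3\lo A_3)))).
\]
Two occurrences in $B_n$ meet at the connective that follows the earlier one. Both $A_n\vdash B_n$ and $B_n\vdash A_n$ are proved by decomposing $B_n$ from left to right. Since $A_n\vdash A_n$ has only one linking, $A_n\ret B_n$.

\stm{Lemma 3.2}{If $C\ret B_n$ and $C$ is shorter than $B_n$, then every $p_i$ occurs exactly once in $C$.}

\pf Let $a_i,b_i,c_i$ be the occurrences of the letter $p_i$ in $B_n$, from left to right. They make either three paths or one. In the latter case we call $i$ \emph{folded}. The path is then $a_i,b_i,c_i$, in this order, because $a_i$ and $b_i$ meet at $\otimes$ and so cannot be linked by $f$.

Suppose that $i$ is folded and that some $j\geq i-1$ is not. Then $b_j$ is a path by itself, and it lies between $a_i$ and $c_i$. So it meets $a_i$ at $\otimes$ and $c_i$ at $\parr$, which contradicts Lemma 3.1. Since some index is folded, it follows that all are. \qed

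Let $\cal S$ be a set of true statements $L\ret L'$. A statement \emph{follows} from $\cal S$ when it can be obtained from $\cal S$ and the associativity and commutativity isomorphisms by substitution, reflexivity, transitivity and the rules leading from $A\ret B$ to $A^\perp\ret B^\perp$, to $A\otimes C\ret B\otimes C$ and to $A\parr C\ret B\parr C$.

\stm{Nonaxiomatizability}{If every member of $\cal S$ contains fewer than $n$ different letters, then $A_n\ret B_n$ does not follow from $\cal S$. In particular, the retractions of {\rm MLL} do not all follow from any finite set.}

\pf We may suppose $\cal S$ closed under negation. A derivation then gives a chain of retractions from $A_n$ to $B_n$. Each step is either an associativity or commutativity step, or it replaces a subformula $\sigma L$ by $\sigma L'$, where $L\ret L'$ is in $\cal S$ and $\sigma$ is a substitution. Length never decreases. Take the last step that increases it, and let it lead from $C$ to $D$ by means of $L$, $L'$ and $\sigma$.

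The paths for $D\ret B_n$ have one member each. By Lemma 3.1 they give a bijection of occurrences that preserves literals and the connectives at which occurrences meet. So each $p_i$ occurs three times in $D$, and by Lemma 3.2 once in $C$. Call a letter \emph{growing} when it occurs more often in $L'$ than in $L$. Each $p_i$ must occur in $\sigma q$ for some growing $q$. There are fewer than $n$ such $q$, so for one of them $\sigma q$ is not a literal.

This $q$ lies on a path for $L\ret L'$ with at least three members. Hence $D$ has three disjoint subformulae $E$, $E$ and $E^\perp$, where $E$ has length 2. The two occurrences in each of them are \emph{twins}, in the sense that every third occurrence meets both at $\otimes$ or both at $\parr$.

Let $u$ and $v$ be twins in $B_n$, with $u$ to the left. An occurrence between them must have the sign of $u$. So must $v$: if $v$ is not last we compare with the last occurrence, and if it is last it has the sign of its predecessor. So twins lie in a block of consecutive literals of equal sign. The maximal blocks with more than one member are $p_1p_2$, $p_{n-1}^\perp p_n^\perp$ and $p_1\ldots p_n$. Therefore $E^\perp$ is made of $p_{n-1}^\perp$ and $p_n^\perp$, and $B_n$ has two disjoint pairs of twins $p_{n-1},p_n$. This is false for $n\geq3$. \qed

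\section{Complexity}

The upper bounds follow from Coherence. We guess normal proofs of $A\vdash B$ and $B\vdash A$, compose their linkings, and compare the result with the linkings of $1_A$. This takes time polynomial in the size of the two proofs and of a normal proof equal to $1_A$. Normal proofs have linear depth, and hence at most exponential size. In MLL they have polynomial size. This is so in ALL too, because there different branches end in different links. It remains to prove the lower bounds.

\stm{Additive Retraction}{Retraction in {\rm ALL} is {\rm NP}-complete.}

\pf Take a set of at least two propositional clauses in the variables $x_1,\ldots,x_n$, and regard each clause $c$ as a letter. For a propositional literal $\ell$ let $D_{\ell,c}$ be $c\with c$ if $\ell\in c$, and $c$ otherwise. Put
\[
A=\bigoplus_c\,(c\with c),\qquad C_\ell=\bigoplus_c D_{\ell,c},\qquad B=\bigoplus_i\,(C_{x_i}\with C_{\neg x_i}).
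\]

Suppose that the literals $\ell_i\in\{x_i,\neg x_i\}$ satisfy the clauses. Let $g$ project the $i$-th summand to $C_{\ell_i}$, and send each $D_{\ell_i,c}$ to the summand $c\with c$ by the identity or the diagonal. Let $f$ send $c\with c$ into a summand $i$ such that $\ell_i\in c$, using the identity into $D_{\ell_i,c}$ in one component and any proof in the other. Then $g\circ f=1_A$.

Conversely, let $g\circ f=1_A$. A normal proof from a $\with$-formula to an $\oplus$-formula ends with a projection or an injection. (This is Whitman's condition; see \cite{CS}.) The restriction of $g$ to $C_{x_i}\with C_{\neg x_i}$ cannot end with an injection, since the premise would omit some letter $c$ on the right, and would be classically false when only $c$ is true. So it factors through a projection to some $C_{\ell_i}$.

The restriction of $g\circ f$ to $c\with c$ links both occurrences of $c$, and so does not factor through a projection. Hence the restriction of $f$ factors through the injection of some summand $i$. For the same reason the resulting proof of $c\with c\vdash C_{\ell_i}$ factors through the injection of a summand, which must be $D_{\ell_i,c}$, and which cannot be the letter $c$. So $\ell_i\in c$. \qed

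The next two reductions use the reading of Horn sequents as computations \cite{Kan}. A \emph{product} is a tensor of letters. \emph{Horn formulae} are built from letters by forming $P\otimes P'$ and $U\lo P$, where $U$ is a product. A \emph{step} on a multiset of Horn formulae either replaces $P\otimes P'$ by $P,P'$, or \emph{uses} $U\lo P$, which means that this formula and the letters of $U$ are replaced by $P$.

\stm{Lemma 4.1}{For Horn formulae $\Gamma$ and a product $U$, the sequent $\Gamma\vdash U$ is provable iff some sequence of steps leads from $\Gamma$ to the letters of $U$.}

\pf Each step is a derived rule. For the other direction we use induction on a normal proof. For $\otimes$ on the right we concatenate the sequences for the two premises, and for $\lo$ on the left we do so starting with the premise that proves the antecedent. \qed

We write $U\rhd V$ for $U\lo(U\otimes V)$. This formula delivers $V$ when it is shown $U$, and $V\vdash U\rhd V$ is provable. The first reduction is akin to those for deadlock prediction \cite{Gol}.

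\stm{Multiplicative Retraction}{Retraction in {\rm MLL} is {\rm NP}-complete.}

\pf Take clauses as before, with the clauses $x_i\vee\neg x_i$ among them, and new letters $v_i$ and $t$. Let $K$ be the product of all clauses, and $K_\ell$ the product of those containing $\ell$. For $\ell\in\{x_i,\neg x_i\}$ let $S_\ell$ be $v_i\lo(K_\ell\otimes(t\rhd v_i))$. Put
\[
A=\bigotimes_i v_i\otimes\bigotimes_\ell K_\ell\otimes t,\qquad
B=\bigotimes_i v_i\otimes\bigotimes_\ell S_\ell\otimes(K\rhd t).
\]
Then $A\vdash B$ is provable factor by factor. Every proof of $A\vdash A$ is a permutation, and so has an inverse. Hence $A\ret B$ iff $B\vdash A$ is provable, and we apply Lemma 4.1.

Until $K\rhd t$ is used there is no $t$, and so at most one of $S_{x_i}$ and $S_{\neg x_i}$ can be used. Those used must supply every clause, so the clauses are satisfiable. Conversely, given a satisfying assignment, we use $S_\ell$ for the true literals, and then $K\rhd t$. With $t$ we recover the $v_i$, use the remaining $S_\ell$, and recover the $v_i$ again. \qed

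\stm{Multiplicative-Additive Retraction}{Retraction in {\rm MALL} is {\rm NEXPTIME}-complete.}

\pf We are given clauses in the variables $x_1,\ldots,x_n,y_1,\ldots,y_m$, and nonempty sets $D_j\subseteq\{1,\ldots,n\}$. It is NEXPTIME-complete to decide whether there are Boolean functions $F_j$ such that the clauses hold for all values of the $x_i$ when $y_j=F_j((x_i)_{i\in D_j})$ \cite{PRA}. We take letters $x_i^0,x_i^1,y_j^0,y_j^1$ for the propositional literals, a letter for each clause, and letters $t$ and $e$. With $K$ as above, put
\begin{align*}
X_i&=x_i^0\oplus x_i^1, &
O_j&=\Bigl(\bigotimes_{i\in D_j}X_i\Bigr)\rhd\bigl((y_j^0\otimes(t\rhd y_j^1))\oplus(y_j^1\otimes(t\rhd y_j^0))\bigr),\\
Z&=(K\rhd t)\with(e\rhd t), &
Y_c&=(t\rhd c)\with(\ell_1\rhd c)\with\ldots\with(\ell_k\rhd c)\quad\mbox{for }c=\{\ell_1,\ldots,\ell_k\},\\
Q&=\bigotimes_iX_i\otimes(e\with e), &
S&=\bigotimes_j(y_j^0\otimes y_j^1)\otimes K\otimes t,
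\end{align*}
and finally
\[
P=\bigotimes_jO_j\otimes\bigotimes_cY_c\otimes Z,\qquad A=S\otimes Q,\qquad B=S\otimes(P\lo A).
\]
A resolution of $O_j$ consists of a \emph{query}, a \emph{returned query}, and an \emph{answer} 0 or 1, which is the summand chosen.

Suppose the functions $F_j$ exist. We prove $S\vdash P$ factor by factor, so that $O_j$ returns its query unchanged and answers according to $F_j$. Let $g:B\vdash A$ apply $P\lo A$ to this proof. Let $f:A\vdash B$ be the identity on $S$, tensored with the proof obtained as follows from $Q,P\vdash A$. We distinguish cases on the $X_i$, use the $O_j$ in turn, and distinguish cases on all that they deliver. In each branch we then hold one literal for each variable.

If these literals satisfy the clauses, we obtain each $c$ from a true literal, then $t$ from $K\rhd t$, and we pass on $e\with e$ by the identity. Otherwise we project $e\with e$ to $e$, obtain $t$ from $e\rhd t$ and each $c$ from $t\rhd c$, and restore $e\with e$ by the diagonal. In both cases $t$ yields the remaining letters of $S$. Only slices of the first kind match slices of $g$, and the composed linkings are exactly those of $1_A$.

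Conversely, let $f$ and $g$ be normal, with $g\circ f=1_A$. We first examine $g$. Below a rule introducing $P\lo A$, the only possible branching rule is the one for $e\with e$ on the right. But then $X_1$ would have gone into a premise with only letters of $S$ on the left, which is impossible. So $P\lo A$ is introduced exactly once, and $g$ has exactly one rule introducing $O_j$, with only products of letters of $S$ on the left. Above this rule the only branchings are on the query. So the answer is a function $F_j$ of the query. The returned query equals the query, since there are no other occurrences with which its letters could be linked.

Fix values $\xi_i$ for the $x_i$, and suppose that together with the values of the $F_j$ they falsify a clause $c$. There are two resolutions of $A$ with these values, which differ at $e\with e$. As $R(g\circ f)$ is the identity, they are the source resolutions of two slices $s_1$ and $s_2$ of $f$, each of which matches a slice of $g$.

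In each of these slices the first factor of $B$ takes all the letters of $S$ from the source. So, by Lemma 4.1, some sequence of steps leads from the resolved $P$ and the letters $x_i^{\xi_i}$ and $e$ to the letters of the resolved $A$. Queries are returned unchanged, so each $O_j$ is asked about the values $\xi_i$, and answers according to $F_j$. Hence $s_1$ and $s_2$ make the same choice at every $\oplus$ on the left. Until $Z$ is used there is no $t$, and so no false literal, and so no $c$. Hence both slices resolve $Z$ as $e\rhd t$.

The two slices can part only at the rule for the target's $e\with e$. Let its conclusion be $\Delta\vdash e\with e$. Outside the subproof ending there they coincide. Since they resolve the source's $e\with e$ differently, that formula occurs within $\Delta$. In $s_1$ the antecedent of $e\rhd t$ cannot be linked with the $e$ of its own consequent, so it is linked with the source's $e$. Therefore $e\rhd t$ too occurs within $\Delta$.

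Every member of the resolved $\Delta$ has at least as many occurrences of $t$ outside antecedents as inside them, and the member containing $e\rhd t$ has more. So the occurrences of $t$ in the resolved sequent $\Delta\vdash e$ cannot be paired off by links. This contradiction shows that the $F_j$ are as required. \qed

\section{Programs and Tests}

We now prepare the undecidable problem that will be reduced to retraction in MELL. Take a finite alphabet $\Sigma$ with two distinguished letters $\alpha$ and $\sqcup$, and finitely many rules $d_1d_2\mapsto d_3d_4$, each of which rewrites two adjacent letters. The system \emph{halts} when the infinite word $\alpha\sqcup^\omega$ can be rewritten to $\sqcup^\omega$ in finitely many steps. This is undecidable. It suffices to write the state of a Turing machine into the scanned cell, and to let the machine erase its tape, and finally its state, if it ever stops.

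Let $D$ consist of $\Sigma$ and the new elements $*,\sharp,\flat,0,1,2,3,\dagger$. An \emph{instruction} $I$ is a pair of functions $I^0,I^1:D\times D\to D$, whose values we call the \emph{possible values} of $I$. We use the following instructions, the first two of which ignore their second argument:
\[
\begin{array}{ll}
\mbox{\it next}: & *\mapsto\sharp\mbox{ or }\flat;\quad \flat,0\mapsto 0\mbox{ or }1;\quad \sharp,1\mapsto2;\quad 2,3\mapsto3;\\[.1cm]
\mbox{\it init}: & \sharp\mapsto\alpha;\quad\flat\mapsto\sqcup;\\[.1cm]
\mbox{each rule}: & (2,d_1)\mapsto d_3;\quad(1,d_2)\mapsto d_4;\quad(0,d),(3,d)\mapsto d\mbox{ for }d\in\Sigma.
\end{array}
\]
Where one value is shown $I^0$ and $I^1$ agree, and all values not shown are $\dagger$.

A \emph{program} is a finite sequence of lines $x_k:=I_k(x_{i_k},x_{j_k})$, where $k=1,2,\ldots$ and $0\leq i_k,j_k<k$, with one variable chosen as output. A \emph{run} gives $x_0$ the value $*$, and each further variable one of its possible values. A program is \emph{safe} when its output is $\sqcup$ in every run.

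\stm{Lemma 5.1}{There is a safe program iff the system halts.}

\pf Consider the infinite words $\sigma_0=*^\omega$, $\sigma_1=\sharp\flat^\omega$ and $\sigma_{j+2}=3^j\,2\,1\,0^\omega$, with positions counted from 0. The sequences obtainable by applying {\it next} $N$ times to $*$ are exactly the sequences $\sigma_0(i),\ldots,\sigma_N(i)$ for $i\geq0$.

Suppose the system halts. Our program computes $x_1,\ldots,x_N$ by iterating {\it next}, for $N$ large enough, and applies {\it init} to $x_1$. For each rewriting at positions $j,j+1$ it then applies the instruction of the rule to $x_{j+2}$ and the latest variable. Every run follows one position $i$ through the rewriting, and so ends with $\sqcup$.

Conversely, take a safe program, and assign an infinite word to each variable. To $x_0$ assign $\sigma_0$. When {\it next} is applied to $\sigma_j$ assign $\sigma_{j+1}$, and in all other cases apply $I_k^0$ position by position. Every position gives a run. By induction, each word assigned is some $\sigma_j$, or is reachable from $\alpha\sqcup^\omega$, or contains $\dagger$. Indeed, among such words {\it next} avoids $\dagger$ only on the $\sigma_j$, and {\it init} only on $\sigma_1$. The instruction of a rule avoids it only on $\sigma_{j+2}$ and a reachable word to which the rule applies at $j,j+1$. The word of the output is $\sqcup^\omega$, which is therefore reachable. \qed

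Programs are the closed terms of a simple type. With base types $s$, $a$ and $a_d$ for $d\in D$, put
\[
V=(a_d)_{d\in D}\to a,\qquad O=V\to V\to(V\to s)\to s,\qquad \tau=V\to(O)_I\to(V\to s)\to s.
\]
Here and below an indexed family stands for a list of successive arguments, so that $\tau$ has one copy of $O$ for each instruction.

Interpret every base type by $\{0,1\}$, and $\to$ by the full function space. In this model the following expression, with a free variable $x$ of type $\tau$, has a truth value:
\[
E_0=x\;(\lambda\bar c.\,c_*)\;\bigl(\lambda uvz.\;z\,\Theta_I^0\wedge z\,\Theta_I^1\bigr)_I\;\bigl(\lambda u.\,u\,(\chi_d)_d\bigr).
\]
Here $\bar c$ is $(c_d)_{d\in D}$, the expression $\chi_d$ is $\top$ if $d=\sqcup$ and $\bot$ otherwise, and
\[
\Theta_I^\varepsilon=\lambda\bar c.\;u\,\bigl(v\,(c_{I^\varepsilon(d,d')})_{d'}\bigr)_d.
\]

\stm{Lemma 5.2}{The closed long normal terms of type $\tau$ correspond to the programs. When $x$ is interpreted by such a term, $E_0$ has the value $1$ iff the program is safe.}

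\pf Such a term begins with $\lambda x_0(o_I)_I\,o$. A subterm of type $s$ has the form $o_I\,X\,X'\,(\lambda x_k.N)$ or $o\,X$, with $X$ and $X'$ of type $V$ and $N$ of type $s$. A subterm of type $V$ is $\lambda\bar c.\,x_i\,(N_d)_d$, where $N_d$ has type $a_d$ and so can only be $c_d$. This subterm is thus the $\eta$-expansion of $x_i$, and the first assertion follows.

Let $\pi_d$ be the $d$-th projection, an element of the interpretation of $V$. The expression $E_0$ interprets $x_0$ by $\pi_*$. For $u=\pi_d$ and $v=\pi_{d'}$ the value of $\Theta_I^\varepsilon$ is $\pi_{I^\varepsilon(d,d')}$, so $o_I$ forms the conjunction over the possible values of $I$. Finally, $o$ sends $\pi_d$ to 1 iff $d=\sqcup$. \qed

Of the form of $E_0$ we need only the following. A \emph{test} is $\bot$, or a conjunction $C_1\wedge\ldots\wedge C_n$ of calls, where $n=0$ gives $\top$ and $n=1$ is allowed. A \emph{call} is an expression $v\,(\lambda\bar v_1.E_1)\ldots(\lambda\bar v_m.E_m)$, where $v$ is a variable and the $E_i$, its \emph{arguments}, are tests. So $E_0$ is a test. From now on, tests and calls are occurrences in $E_0$.

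A \emph{place} is an occurrence of a base type in $\tau$. It is positive or negative in the usual sense. Each variable of $E_0$ corresponds to a positive occurrence of a subtype of $\tau$, and each $\lambda\bar v_i.E_i$ to a negative one. The place of the variable, or of the test $E_i$, is the final base type of that occurrence. To $E_0$ itself we give a new place $r$. On no branch of $E_0$ is a variable called twice, and so:
\begin{itemize}
\item[$(*)$] On any branch of $E_0$, the variables in scope, the arguments of the calls on the branch, and $E_0$ all have different places.
\end{itemize}

\section{Undecidability}

The \emph{implicational} formulae are built from letters with $\lo$ and $\To$. Their proofs are written as linear lambda terms, with \emph{linear} and \emph{unrestricted} variables \cite{Bar}. A subterm is in \emph{linear position} when it is not inside an argument of a function of a type $C\To C'$. A linear variable occurs exactly once, and in linear position. Terms that are $\beta\eta$-equal denote equal proofs.

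Every normal proof between implicational formulae is denoted by a long normal term. The only point to check is that an argument of type $!C$ comes from promotion. Suppose that $\Gamma\vdash{!C}$ is provable, where $\Gamma$ consists of implicational formulae, with or without $!$ in front. By induction on a normal proof, all members of $\Gamma$ begin with $!$, since dereliction and $\lo$ on the left would leave a formula without $!$ in a premise of the same form. So only weakenings and contractions follow the promotion.

The \emph{keys} are the places, including $r$, and two new symbols $e$ and $\omega$. We regard them as letters, and take three more letters $p$, $o$ and $o'$. For a key $k$ put
\[
L_k=k\To p,\qquad\mbox{and, if }k\neq e,\qquad[k]=L_k\lo(L_e\lo o)\lo o.
\]
One may think of $L_k$ as a token $p$ locked with $k$. \emph{Bracket formulae} are built from the formulae $[k]$ with $\lo$ and $\To$. The \emph{target} of a bracket formula is the key of its last bracket. Let $\Phi$ list the formulae $l\To k$ where $l$ is a negative and $k$ a positive place of the same base type. Let $\bar\varphi$ be unrestricted variables of these types. For $\varphi:l\To k$ among them and $N:[l]$, the \emph{coercion} of $N$ is
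\[
\lambda t\rho.\;N\,(\lambda\kappa.\,t\,(\varphi\kappa))\,\rho\;:\;[k].
\]
As long as no keys are at hand, brackets behave like letters.

\stm{Lemma 6.1}{Suppose that the free variables of a long normal term of type $[k]$ have bracket types or are among $\bar\varphi$. Then, up to $\eta$, this term is $v\,N_1\ldots N_m$ or a coercion of it, where $v$ has a bracket type and the $N_i$ are long normal terms of bracket types. All free variables of $v\,N_1\ldots N_m$ are free in the given term.}

\pf First consider a long normal term of type $L_l$ whose free variables are as in the statement, together with at most one variable $t:L_j$ and perhaps one of type $L_e\lo o$. Only $t$ has a type ending in $p$, so this term is $\lambda\kappa.\,t\,N$. Only $\kappa$ and $\bar\varphi$ have types ending in keys, and two members of $\bar\varphi$ cannot be composed. So either $N$ is $\kappa$ and $l=j$, or $N$ is $\varphi\kappa$. In particular, $l=e$ iff $j=e$.

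Our term is $\lambda t\rho.N$, with linear $t:L_k$ and $\rho:L_e\lo o$. Since $k\neq e$, the head of $N$ is not $\rho$. So $N$ is $v\,N_1\ldots N_m\,N'\,(\lambda t'.N'')$, where $v$ has a bracket type with some target $l$, and where $N':L_l$ and $t':L_e$. By the first paragraph, $N'$ is $\lambda\kappa.\,t\kappa$ or $\lambda\kappa.\,t(\varphi\kappa)$. It uses up $t$, so that the only token in $N''$ is $t'$. Since $e$ is not a target, the head of $N''$ cannot have a bracket type. Hence $N''$ is $\rho\,(\lambda\kappa.\,t'\kappa)$. Neither $t$ nor $\rho$ is left for the $N_i$. \qed

Let $T$ be obtained from $\tau$ by replacing $\to$ by $\To$, and each place $k$ by $[k]$. Let $W$ be $[\omega]$, and let $w:W$ be an unrestricted variable. For a program $P$, regarded as a long normal term, let $M_P:T$ be obtained by putting the appropriate coercion around every subterm of base type.

\stm{Lemma 6.2}{Up to $\eta$, the long normal terms of type $T$ with free variables among $w$ and $\bar\varphi$ are the terms $M_P$.}

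\pf We apply Lemma 6.1 from the root upwards. The type to be inhabited always has a positive place as target, while the bound variables have negative ones. So $w$ is never a head, and each head is a bound variable under a coercion between two places of the same base type. Erasing the coercions leaves a closed long normal term of type $\tau$. \qed

Next we describe $E_0$ by a formula. We define $U$ on tests and calls, writing $k$ for the place of the test, or of the variable called:
\begin{align*}
U(\bot)&=W\lo[k],\\
U(C_1\wedge\ldots\wedge C_n)&=U(C_1)\lo\ldots\lo U(C_n)\lo[k],\\
U(v\,(\lambda\bar v_1.E_1)\ldots(\lambda\bar v_m.E_m))&=U(E_1)\To\ldots\To U(E_m)\To[k].
\end{align*}
For each test $E$ take an unrestricted variable $\gamma_E:U(E)$, its \emph{guide}. The variables of $E_0$ become unrestricted variables, typed by the corresponding subformulae of $T$. For a test $E$ with place $k$ we define $\widehat E:[k]$, and for a call $C$ as above we define $\widehat C:U(C)$:
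\[
\begin{array}{ll}
\widehat E=\gamma_E\,w & \mbox{if }E\mbox{ is }\bot,\\[.05cm]
\widehat E=\gamma_E\,\widehat C_1\ldots\widehat C_n & \mbox{if }E\mbox{ is }C_1\wedge\ldots\wedge C_n,\\[.05cm]
\widehat C=\lambda\gamma_{E_1}\ldots\gamma_{E_m}.\;v\,(\lambda\bar v_1.\widehat E_1)\ldots(\lambda\bar v_m.\widehat E_m). &
\end{array}
\]
Put $H=U(E_0)\To[r]$ and $G=\lambda\gamma_{E_0}.\widehat E_0$.

\stm{Lemma 6.3}{Up to $\eta$, the term $G$ is the only long normal term of type $H$ with free variables among $w:W$ and $x:T$.}

\pf Since $\bar\varphi$ is absent, Lemma 6.1 says that a subterm of type $[k]$ has a head with target $k$. At every point of $G$ the variables in scope are $w$, variables of $E_0$ and guides, and by $(*)$ their targets are all different. So, going from the root upwards, any other term must choose the same heads as $G$. \qed

Call a term \emph{spoiled} when it is $\beta\eta$-equal to a term in which $w$ occurs free in linear position. A term with a spoiled subterm in linear position, not under a binder for $w$, is spoiled. An induction on terms shows that a free variable in linear position is assigned a nonempty multiset in every element of the relational interpretation. So this holds of $w$ in a spoiled term.

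Call $N:[k]$ \emph{idle} when $N\,(\lambda\_.y)\,\rho=_{\beta\eta}\rho\,(\lambda\_.y)$ for fresh linear variables $y:p$ and $\rho:L_e\lo o$. Here $\lambda\_$ is vacuous abstraction over a key.

The guides can be implemented when all the keys are at hand. Let $\bar\kappa$ list unrestricted variables $\kappa_k:k$, one for each key. For $t:L_k$ let $t^\circ$ be $\lambda\_.\,t\kappa_k$, which may be given any type $L_l$. For $E=C_1\wedge\ldots\wedge C_n$ we define $\delta_E:U(E)$ recursively as
\[
\lambda h_1\ldots h_n\,t_0\,\rho.\;\;h_1\,\bar\delta_1\,t_0^\circ\,\bigl(\lambda t_1.\;\ldots\;h_n\,\bar\delta_n\,t_{n-1}^\circ\,(\lambda t_n.\;\rho\,t_n^\circ)\ldots\bigr),
\]
where $\bar\delta_i$ lists the terms $\delta$ of the arguments of $C_i$. For $n=0$ this is $\lambda t_0\rho.\,\rho\,t_0^\circ$. For $E=\bot$ we take the same expression with $n=1$ and $\bar\delta_1$ empty. By $\beta$-reduction, if all the terms $N_i\bar\delta_i$ are idle, then so is $\delta_E\,N_1\ldots N_n$.

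\stm{Lemma 6.4}{If $P$ is not safe, then $G[M_P/x]$ is spoiled. If $P$ is safe, then $G[M_P/x]\,\delta_{E_0}$ is idle.}

\pf We use two logical relations between the model of Section 5 and terms without free linear variables. For a truth value $b$ and $N:[k]$ put
\[
b\sim_0N\;\mbox{ iff }\;b=1\mbox{ or }N\mbox{ is spoiled},\qquad
b\sim_1N\;\mbox{ iff }\;b=0\mbox{ or }N\mbox{ is idle}.
\]
They extend to the occurrences of subtypes of $\tau$ as usual: $F\sim_iN$ iff $F(F')\sim_iNN'$ whenever $F'\sim_iN'$. Both are invariant under $\beta\eta$. A coercion of a spoiled term is spoiled, and a coercion of an idle term is idle. So, by induction on the term $P$, its interpretation is related to $M_P$ by both relations.

Let $E$ be a test, and let $\nu$ give values to its free variables. Let $\theta$ substitute for these variables terms that are $\sim_i$-related to their values. For the free guides of $\widehat E$ let $\theta$ substitute variables if $i=0$, and the corresponding terms $\delta$ if $i=1$. We show by induction on $E$ that $\nu(E)\sim_i\widehat E\theta$.

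If $E$ is $\bot$, its value is 0, and $\gamma_E\,w$ is spoiled. Let $E$ be $C_1\wedge\ldots\wedge C_n$. By the induction hypothesis, each $\lambda\bar v.E'$ in a call $C_j$ has a value related to the corresponding instance of $\lambda\bar v.\widehat{E'}$. So $\nu(C_j)$ is related to the body of $\widehat C_j\theta$ if $i=0$, and to $(\widehat C_j\theta)\,\bar\delta_j$ if $i=1$.

If $i=0$ and $\nu(E)=0$, then one of these bodies is spoiled. It is in linear position in $\widehat E\theta$, since the guide is a linear function, and so $\widehat E\theta$ is spoiled. If $i=1$ and $\nu(E)=1$, then all the terms $(\widehat C_j\theta)\,\bar\delta_j$ are idle, and so is $\widehat E\theta$. In the other cases there is nothing to prove. It remains to take $E=E_0$ and apply Lemma 5.2. \qed

We can now prove our main result.

\stm{Undecidability}{It is undecidable whether $A\ret B$ for implicational formulae $A$ and $B$. Hence retraction in {\rm MELL} is undecidable.}

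\pf Let $\cal K$ list all the keys, and put
\[
J={\cal K}\To p\lo o,\qquad\qquad Q=\Phi\To J\lo o',
\]
\[
A=W\To Q\lo o',\qquad\qquad B=W\To\bigl(T\To(H\lo Q\lo o')\lo o'\bigr)\lo o'.
\]
These formulae are computed from the rewriting system. By Lemma 5.1 it is enough to show that $A\ret B$ iff there is a safe program.

Let $P$ be safe. With free linear variables $a:A$ and $b:B$, put
\begin{align*}
g&=\lambda wq.\;b\,w\,(\lambda xn.\;n\,G\,q),\\
f&=\lambda wm.\;a\,w\,\Bigl(\lambda\bar\varphi j.\;m\,M_P\,\bigl(\lambda hq.\;q\,\bar\varphi\,(\lambda\bar\kappa y.\;h\,\delta_{E_0}\,(\lambda\_.y)\,(\lambda t.\;j\,\bar\kappa\,(t\kappa_e)))\bigr)\Bigr).
\end{align*}
The composite $g[f/b]$ reduces to
\[
\lambda wq.\;a\,w\,\bigl(\lambda\bar\varphi j.\;q\,\bar\varphi\,(\lambda\bar\kappa y.\;G[M_P/x]\,\delta_{E_0}\,(\lambda\_.y)\,(\lambda t.\;j\,\bar\kappa\,(t\kappa_e)))\bigr).
\]
By Lemma 6.4 the body of $\lambda\bar\kappa y$ is equal to $j\,\bar\kappa\,y$, and then the whole term is $\eta$-equal to $a$.

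Suppose now that no program is safe. Let $f:A\vdash B$ and $g:B\vdash A$ be any long normal terms, with free variables $a$ and $b$.

The term $g$ begins with $\lambda wq$, and only $b$ and $q$ have types ending in $o'$. The head cannot be $q$, since no variable has a type ending in a positive place, so that the arguments of the types in $\Phi$ cannot be supplied. So $g$ is $\lambda wq.\,b\,N_1\,(\lambda xn.N)$, and for the same reason $N$ is $n\,G'\,N_2$. The letter $o'$ occurs in none of $H$, $W$ and $T$, so $G'$ has no subterm of type $o'$ and does not contain $q$. By Lemma 6.3, $G'$ is $G$.

The term $f$ begins with $\lambda wm$, and only $a$ and $m$ have types ending in $o'$. Both are linear. So its body is $m\,M\,N_3$ or $a\,N_4\,(\lambda\bar\varphi j.\;m\,M\,N_3)$. The term $M:T$ is an argument for $\To$, so its free variables are among $w$ and $\bar\varphi$. By Lemma 6.2 it is some $M_P$.

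In $g[f/b]$ the variable $m$ is replaced by $\lambda xn.\,n\,G\,N_2$. After reduction, $G[M_P/x]$ is the first argument of an instance of $N_3:H\lo Q\lo o'$, and it is in linear position. By Lemma 6.4 it is spoiled, and so is the body of $g[f/b]$ under $\lambda wq$. Hence in every pair in $R(g\circ f)$ the second member has a nonempty multiset at $!W$. The set $|A|$ has elements in which this multiset is empty. So $R(g\circ f)$ is not the identity relation, and $g\circ f\neq1_A$. \qed

Equality of proofs is recursively enumerable, so retraction in MELL is $\Sigma^0_1$-complete. There is consequently no computable bound, in terms of $A$ and $B$, on the size of the least normal proofs that witness $A\ret B$ for implicational $A$ and $B$.

In one direction we have used only $\beta\eta$-conversion of terms, and in the other only that equal proofs have equal relations. The result therefore holds for every equality of proofs that lies between these two. Normal proofs of our sequents are intuitionistic and involve no units. So it holds also when the units are added, and for intuitionistic multiplicative-exponential linear logic.

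\end{document}
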